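\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\hU}{\widehat U}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Irreducible oper modules]{Irreducible weight modules over $\gl_n$ from ordinary differential equations}
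\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a diagonal $n\times n$ matrix with distinct eigenvalues and $A_\mu\subset U(\gl_n)$ the shift of argument subalgebra. A character $\chi$ of $A_\mu$ determines both an induced weight module $M(\chi)$ and an ordinary differential operator $L_\chi$ of order $n$. We prove that $M(\chi)$ is irreducible if and only if $L_\chi$ is irreducible and its monodromy at the origin has one Jordan block for each eigenvalue. Two such irreducible modules are isomorphic if and only if they have the same central character and their operators are gauge equivalent. In particular, explicit non-integrality conditions on $2n-1$ of the $n(n+1)/2$ parameters guarantee irreducibility for all values of the others. For $n\ge3$ these irreducible modules have infinite dimensional weight spaces, and none of them is a Gelfand-Tsetlin module.
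\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B35, 17B80, 34M35

\section{Introduction}
Irreducible weight modules with finite multiplicities over a simple Lie algebra were classified by Fernando \cite{Fe} and Mathieu \cite{M}. Far less is known when the multiplicities are infinite. For $\gl_n$ the main source of examples is the category of Gelfand-Tsetlin modules \cite{DFO,Ov}, whose irreducible objects are classified in \cite{KTWWY}. Futorny, Liu, Lu and Zhao \cite{FLLZ} set out to construct irreducible weight modules outside this category, and obtained a 5-parameter family over $\sl_3$ from tensor fields on a torus. Tensor modules over $\sl_{n+1}$ were studied further in \cite{GN}. Very recently Grantcharov, Hartwig and Nguyen \cite{GHN} classified all irreducible weight $\sl_3$-modules. They use a relation with the Kleinian singularity of type $D_4$ which is special to rank two.

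An irreducible module is a Gelfand-Tsetlin module when it contains an eigenvector of the Gelfand-Tsetlin subalgebra. That subalgebra is a degenerate member of a family of maximal commutative subalgebras $A_\mu\subset U(\gl_n)$, the shift of argument subalgebras \cite{V,R,FFT}. It is thus natural to study the modules $M(\chi)$ freely generated by an eigenvector of $A_\mu$. The characters $\chi$ of $A_\mu$ are opers, that is, differential operators
$$L_\chi=\prod_{i=1}^n(y-\mu_iz)+\sum_{a+b<n}c_{ab}z^ay^b,\qquad y=z\frac{d}{dz},\quad c_{ab}\in\C .$$
The eigenvalues of $A_\mu$ on finite dimensional modules are given by operators without monodromy \cite{FFR,MTV}.

In this paper we show, for every $n$ and every $\chi$, that the differential equation $L_\chi\psi=0$ decides whether $M(\chi)$ is irreducible. The module is irreducible exactly when $L_\chi$ is irreducible over $\C(z)$ and its monodromy at $z=0$ has one Jordan block for each eigenvalue (Theorem \ref{main}). Two irreducible modules $M(\chi)$ with the same central character are isomorphic exactly when their equations are gauge equivalent (Theorem \ref{iso}). Consequently, explicit non-integrality conditions on the central character and the weight already imply irreducibility. The remaining $(n-1)(n-2)/2$ parameters are then arbitrary, and they give pairwise non-isomorphic modules (Corollary \ref{gen}). For $n\ge 3$ these modules have infinite weight multiplicities and are not Gelfand-Tsetlin modules (Proposition \ref{GT}).

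The modules $M(\chi)$ are analogues of the $\mathcal D$-modules that Beilinson and Drinfeld \cite{BD} attach to opers. In the unramified case the irreducibility of Hecke eigensheaves is deduced in \cite[Section 6]{GR} from the geometric Langlands conjecture. Our equations have an irregular singularity, and our proofs are algebraic and independent of that theory. Their main tool is Sklyanin's separation of variables \cite{Sk}, in the quantum form proposed in \cite[Section 5.2]{CT}; we prove the version that we need in Section 3. Its relation with the Langlands correspondence for $\sl_2$ is explained in \cite{Fr}. Commuting Hamiltonians were constructed from separated variables in \cite{ER}, and the Hilbert-Burch coordinates used below appear in \cite{MPS}.

We do not classify all irreducible weight modules, and we treat only type $A$. We expect similar criteria, in terms of opers for the dual group, for every simple Lie algebra.

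\section{$\gl_n$-modules from differential operators}
Fix $n>1$ and put $d=n(n-1)/2$, $\g=\gl_n$ and $U=U(\g)$. Let $Z$ be the center of $U$. A bar denotes the symbol of an element of a filtered algebra or module. We regard $\gr U=S(\g)$ as the ring of functions of a matrix $X$, with $\bar E_{ji}(X)=X_{ij}$. The associated variety of a finitely generated $U$-module $P$ is denoted by $V(P)$.

\subsection{Shift of argument subalgebras}
Let $H$ be the algebra generated by $z$ and $y=z\,d/dz$, filtered by $\deg z=\deg y=1$. Let $h_1=1,h_2,\dots,h_d$ be the monomials $z^ay^b$ with $a+b\le n-2$. Put $R=H^{\rm op}\otimes U$, so that right $R$-modules are $(H,U)$-bimodules. Let $\xi_1,\dots,\xi_n$ be anticommuting variables. For a matrix $\kappa$, a vector $w\in\C^n$ and $s\in\C$ set
$$\Omega_w(s)=\sum_{i,j}\xi_iw_j\big(\delta_{ij}(y-s)-\kappa_{ij}z-E_{ji}\big)\in\Lambda(\xi)\otimes R .$$
We have the usual Capelli relation
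\begin{equation}\label{alt}
\Omega_w(s)\Omega_{w'}(s+1)+\Omega_{w'}(s)\Omega_w(s+1)=0 .
\end{equation}
Indeed, the terms with $\kappa$ cancel because $z(y-s-1)=(y-s)z$ in $R$. Put $\xi_w=\sum\xi_iw_i$ and $\varepsilon_w=\sum\xi_iw_jE_{ji}$. The terms linear in $E$ add up to $-\xi_w\varepsilon_{w'}-\xi_{w'}\varepsilon_w$, and the quadratic ones add up to its negative. Define $L^\kappa$ by
$$\Omega_{e_1}(0)\Omega_{e_2}(1)\cdots\Omega_{e_n}(n-1)=\xi_1\cdots\xi_nL^\kappa .$$
As an element of $H\otimes U$, it is $z^n$ times the column determinant of the matrix $(\delta_{ij}\frac d{dz}-\kappa_{ij}-E_{ji}/z)$, computed in $R[z^{-1}]$. The next result comes from \cite{T,CT,R,FFT}. See \cite[Theorem 3.1]{FM}, whose conventions differ from ours by $\frac d{dz}\mapsto-\frac d{dz}$, $\kappa\mapsto-\kappa$, $E_{ij}\mapsto-E_{ji}$.

\begin{theorem}\label{tal}
For every matrix $\kappa$ the coefficients of $L^\kappa$ in $U$ commute. If $\kappa$ is regular, the $n+d$ coefficients of the monomials $z^ay^b$ with $a+b<n$ are algebraically independent.
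\end{theorem}

From now on $\mu={\rm diag}(\mu_1,\dots,\mu_n)$ has distinct entries, and $L=L^\mu$. Its symbol is $F_X=\det(y-\mu z-X)$. We write
\begin{equation}\label{L}
L=p(y)+z\Big(f+\sum_{m=1}^dh_mQ_m\Big),\qquad Q_m\in U .
\end{equation}
Here $f\in H$ is a combination of monomials of degree $n-1$, and $p(y)$ is the Capelli polynomial, whose coefficients freely generate $Z$. The \emph{shift of argument subalgebra} $A_\mu$ is generated by $Z$ and the $Q_m$. It contains all $E_{ii}$, since the part of $F_X$ of degree $n-1$ in $z,y$ is $-\sum_iX_{ii}\prod_{l\ne i}(y-\mu_lz)$.

\subsection{Defining $\gl_n$-modules}
For a character $\chi$ of $A_\mu$ put
$$M(\chi)=U/U\ker\chi ,$$
and let $v$ be the class of $1$. We call $M(\chi)$ an \emph{oper module}. It is a weight module, and $v$ has weight $\lambda$ with $\lambda_i=\chi(E_{ii})$.

Applying $\chi$ to $L$ gives an operator $L_\chi\in H$ of order $n$, whose only singular points are $0$ and $\infty$. The point $0$ is regular singular. Its exponents are the roots $\nu_1,\dots,\nu_n$ of $\chi(p)$. They determine the central character, and $\sum\nu_i=\sum\lambda_i+d$. At infinity we have $z^{-n}L_\chi=\prod_i(\frac d{dz}-\mu_i-\lambda_i/z)+O(z^{-2})$, so there is a basis of formal solutions
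$$\psi_j=e^{\mu_jz}z^{\lambda_j}\big(1+O(z^{-1})\big),\qquad j=1,\dots,n .$$
Let $\cV_\chi=\C(z)[\frac d{dz}]/\C(z)[\frac d{dz}]L_\chi$. The operator $L_\chi$ is \emph{irreducible} if the differential module $\cV_\chi$ is. Two operators are \emph{gauge equivalent} if their differential modules are isomorphic. We say that $L_\chi$ has \emph{cyclic monodromy} if its monodromy around $0$ has one Jordan block for each eigenvalue.

\subsection{Modules over a Kleinian algebra}
Let $B\subset H[z^{-1}]\otimes Z$ be generated by $H$, $Z$ and $x=z^{-1}p(y)$. Then
$$zx=p(y),\qquad xz=p(y+1),\qquad xy=(y+1)x ,$$
and the monomials $z^ay^b$, $x^ay^b$ form a basis of $B$ over $Z$. We filter $B$ by $\deg x=n-1$. Then $\gr B$ is the ring of functions on the family of surfaces $\cS_{\bar p}=\{zx=\bar p(y)\}$, where $\bar p$ runs over the monic polynomials of degree $n$. Let $B_\nu$ be the specialization of $B$ at the central character of $\chi$, and put
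$$\ell=z^{-1}L=x+f+\sum_mh_mQ_m,\qquad \ell_\chi=z^{-1}L_\chi,\qquad \cE_\chi=B_\nu/B_\nu\ell_\chi .$$
Since $\gr B_\nu=\C[\cS_{y^n}]$ is a domain, $\gr\cE_\chi=\C[C]$, where $C\subset\cS_{y^n}$ is the curve $x=-\bar f$. It is isomorphic to the reduced plane curve formed by the $n$ lines $C_j=\{y=\mu_jz\}$. Hence $\cE_\chi$ is free over $\C[z]$ with basis $1,y,\dots,y^{n-1}$, and $\C(z)\otimes_{\C[z]}\cE_\chi=\cV_\chi$.

Define
$$\pi_j:\cE_\chi\to\C((z^{-1})),\qquad \pi_j(b\cdot1)=(b\psi_j)/\psi_j .$$
Its kernel is a proper submodule. If $e$ has degree $m$, then $\pi_j(e)=\bar e|_{C_j}+O(z^{m-1})$.

\begin{lemma}\label{klein}
The $B_\nu$-module $\cE_\chi$ is irreducible if and only if $L_\chi$ is irreducible and has cyclic monodromy. Two irreducible $B_\nu$-modules $\cE_\chi$, $\cE_{\chi'}$ are isomorphic if and only if $L_\chi$ and $L_{\chi'}$ are gauge equivalent.
\end{lemma}

\begin{proof}
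Write $\cE=\cE_\chi$. A submodule of $\cE$ spans a differential submodule of $\cV_\chi$, and a differential submodule meets $\cE$ in a submodule. So $\cE$ is irreducible if and only if $L_\chi$ is irreducible and $\cE$ has no nonzero finite dimensional quotient. Both $z$ and $x$ are nilpotent on such a quotient, because they shift the eigenvalues of $y$.

Let $\cE^\gamma$ be the generalized $\gamma$-eigenspace of $y$ in $\varprojlim\cE/z^k\cE$. It is finite dimensional, and it is zero for ${\rm Re}\,\gamma\ll0$. The map $z:\cE^{\gamma-1}\to\cE^\gamma$ is injective, and its cokernel is the $\gamma$-part of $\C[y]/(\chi(p))$. For ${\rm Re}\,\gamma\gg0$ the Jordan type of $y$ on $\cE^\gamma$ is that of the monodromy at the eigenvalue $e^{2\pi i\gamma}$. Thus the monodromy is cyclic if and only if all the $\C[y]$-modules $\cE^\gamma$ are cyclic.

If they are, then $z\cE^{\gamma-1}=p(y)\cE^\gamma=zx\cE^\gamma$. So $x$ is surjective on each finite dimensional quotient, which must be zero. Conversely, suppose there is no nonzero finite dimensional quotient. For ${\rm Re}\,\gamma_0\gg0$, replacing each $\cE^{\gamma_0-k}$, $k\ge0$, by $x^k\cE^{\gamma_0}$ gives a submodule of finite codimension in $\bigoplus\cE^\gamma$. It is not proper, so $x\cE^\gamma=\cE^{\gamma-1}$ for all $\gamma$. Then $\cE^\gamma/p(y)\cE^\gamma$ is cyclic, and hence so is $\cE^\gamma$ when $\gamma$ is a root of $\chi(p)$. For the other $\gamma$ we have $\cE^\gamma\simeq\cE^{\gamma-1}$.

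Finally, two $\C[z]$-lattices in one differential module have nonzero intersection. If both are irreducible $B_\nu$-modules, they coincide.
\end{proof}

\section{Separated variables}

\subsection{A bimodule}
Take $\kappa=\mu$, put $w_j=e_j-e_n$ for $j<n$, and let $W$ be the span of these vectors. Define $\Delta_1,\dots,\Delta_n\in R$ by
$$\Omega_{w_1}(0)\cdots\Omega_{w_{n-1}}(n-2)\,\xi_i=\xi_1\cdots\xi_n\Delta_i .$$
For $w=\sum_ja_je_j$ write $\Omega_w(n-1)=\sum\xi_iN_i(w)$. By \eqref{alt},
\begin{equation}\label{syz}
\sum_i\Delta_iN_i(w)=(a_1+\dots+a_n)L .
\end{equation}
The symbols $\bar\Delta_i$ are, up to sign, the maximal minors of $(y-\mu z-X)|_W$, and
$$(\bar\Delta_1,\dots,\bar\Delta_n)=(1,\dots,1)\adj(y-\mu z-X).$$
Let $D_X$ be the subscheme of the $(z,y)$-plane that they define. Put $\cT=R/\sum_i\Delta_iR$. This is an $(H,U)$-bimodule generated by the class of $1$.

\begin{lemma}\label{T}
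\begin{enumerate}[\rm(a)]
\item $\gr\cT$ is the coordinate ring of the family $\{D_X\}$. It is free over $S(\g)$ with basis $\bar h_m$, and $\cT$ is free over $U$ with basis $h_m\cdot1$.
\item The actions of $H$ and $Z$ extend to a filtered action of $B$ commuting with $U$, and $\ell\cdot1=0$.
\item For $b\in B$ define $u_m(b)\in U$ by $b\cdot1=\sum_mh_m\cdot1\cdot u_m(b)$. The symbols of those $u_m(b)$ which have degree one span $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At $X=0$ we have $\bar\Delta_i=\prod_{l\ne i}(y-\mu_lz)$, and these form a basis of the forms of degree $n-1$. So the homogeneous ideal $(\bar\Delta_i)$ has height two, and its quotient is finite over $S(\g)$. By the Hilbert-Burch theorem the quotient is Cohen-Macaulay, hence free with basis $\bar h_m$. The same theorem shows that the relations among the $\bar\Delta_i$ are generated by the columns of $(y-\mu z-X)|_W$. These relations lift to $R$ by \eqref{syz}. Hence $\gr\sum\Delta_iR=(\bar\Delta_i)$.

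(b) The scheme $D_X$ meets the line $z=0$ only if $X$ has an eigenvector in $W$. So $z$ is injective on $\gr\cT$ and on $\cT$, and $B$ acts on $\cT[z^{-1}]$ respecting degrees. By \eqref{syz} we have $L\cdot1=0$, so $x\cdot1\in\cT$. Since $xH\subset Hx+H\otimes Z$, we get $x\cT\subset\cT$.

(c) Up to sign, the $u_m(b)$ include the elements of $Z$, the $Q_m$, and the coefficients of the $h_m$ in the $\Delta_i$. Suppose that all their linear symbols vanish at $X$. From $F_X$ we get $X_{ii}=0$ for all $i$. Also the $\bar\Delta_i$ have no terms of degree $n-2$ in $z,y$. The terms of degree $n-1$ in the symbol of \eqref{syz} then give $\sum_i(Xw)_i\prod_{l\ne i}(y-\mu_lz)=0$ for $w\in W$. So $XW=0$, which means that all columns of $X$ are equal. Hence $X=0$.
\end{proof}

\subsection{Classical separated variables}
Let $B^{\otimes d}$ be the tensor power over $Z$, and $Y={\rm Spec}\gr B^{\otimes d}$. A point of $Y$ consists of a polynomial $\bar p$ and points $s_1,\dots,s_d$ of $\cS_{\bar p}$. Write $s_k=(x_k,P_k)$, where $P_k=(z_k,y_k)$. Put
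$$\theta=\det\big(\bar h_m(P_k)\big),\qquad Y^\circ=\{\theta\ne0\}.$$

Let $\g^\circ$ be the open set of matrices $X$ for which $D_X$ is reduced. A matrix $X\in\g^\circ$ and an ordering $P_1,\dots,P_d$ of $D_X$ give a point of $Y^\circ$, with $\bar p=\det(y-X)$ and
\begin{equation}\label{xk}
x_k+\bar f(P_k)=-\sum_m\bar h_m(P_k)\bar Q_m(X).
\end{equation}

\begin{lemma}\label{class}
This construction identifies $Y^\circ$ with an \'etale $\mathfrak S_d$-covering of $\g^\circ$. The variety $Y^\circ$ is smooth and irreducible.
\end{lemma}

\begin{proof}
Solve \eqref{xk} for the $\bar Q_m$. Then $Y^\circ$ becomes the variety of tuples $(P_1,\dots,P_d,F)$, where $\theta\ne0$ and $F$ is a polynomial with top form $\prod(y-\mu_iz)$ that vanishes at the $P_k$. This is an affine bundle over an open subset of $\C^{2d}$, so it is smooth and irreducible. By Zariski's main theorem it suffices to show that each tuple comes from a unique $X$.

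Let $I$ be the ideal of the $d$ points. They lie on no curve of degree $n-2$, so $\gr I=(z,y)^{n-1}$. Thus $I$ has unique generators with top forms $\prod_{l\ne i}(y-\mu_lz)$. The relations $(y-\mu z)|_W$ among the top forms lift uniquely to relations $(y-\mu z-X)|_W$ among these generators. This determines $X|_W$, and by Hilbert-Burch the generators are the $\bar\Delta_i$.

For any extension $X_0$ of $X|_W$, the difference $F-F_{X_0}$ lies in $I$ and has degree at most $n-1$. So it is a unique constant combination of the $\bar\Delta_i$. By \eqref{syz} there is exactly one choice of $Xe_n$ with $F_X=F$.
\end{proof}

Let $N$ be the scheme of matrices with $F_X=\prod(y-\mu_iz)$. By \eqref{xk}, its preimage in $Y^\circ$ is the reduced scheme $C^d\cap Y^\circ$. We call
$$s=(0,s_2,\dots,s_d)\in C^d\cap Y^\circ,\qquad s_k\in C_{j_k}\setminus\{0\},$$
a \emph{base point}. For $j=1,\dots,n$ let $N_{s,j}\subset N$ be the closure of the image of $(C_j\times C_{j_2}\times\dots\times C_{j_d})\cap Y^\circ$. We say that the $N_{s,j}$ \emph{pass through} $s$.

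\begin{lemma}\label{N}
The scheme $N$ is reduced and of pure dimension $d$, and its irreducible components are the $N_{s,j}$. Any two components are joined by a chain of components in which neighbors pass through a common base point.
\end{lemma}

\begin{proof}
Let $X\in N$. The matrix $\mu+X/z$ has eigenvalues $\mu_1,\dots,\mu_n$ for all $z\ne0$, including $z=\infty$. Hence there is a unique $g\in GL_n(\C[z^{-1}])$ with $g(\infty)=1$ and $g(\mu z+X)g^{-1}=\mu z$. It depends constructibly on $X$. The lattice $g\C[[z]]^n$ determines $g$ and $X$. It is stable under $\mu z$, which acts as $X$ on its fiber at $z=0$. So the pairs consisting of $X\in N$ and an $X$-stable full flag inject into the variety of $\mu z$-stable affine flags.

For a split regular element $\gamma\in z\g[[z]]$ the variety of $\gamma$-stable affine flags has dimension $\sum_{\alpha>0}{\rm ord}_z\,\alpha(\gamma)$; see \cite[Sections 4, 5]{KL}. For $\gamma=\mu z$ this is $d$. Since $N$ is given by $n^2-d$ equations, it is a complete intersection of dimension $d$, as is known from \cite{Mo}. All $X\in N$ are nilpotent, and a nonregular nilpotent matrix preserves infinitely many flags. So a general point $X$ of any component is regular.

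For such $X$ the matrix $y-\mu z-X$ has corank one everywhere on $C$. On $C_j$ its adjugate is therefore the product of a column $\phi_j(z)$ and a row, both polynomial and nowhere zero. For $t={\rm diag}(t_1,\dots,t_n)$, the scheme $D_{tXt^{-1}}$ lies in $C$, and on $C_j$ it is given by $(t_1,\dots,t_n)\phi_j(z)=0$. For general $t$ these zeros are simple and different from $0$, by Bertini's theorem. The components of $N$ are stable under the diagonal torus, so each of them meets $\g^\circ$. Thus $N$ is generically reduced. Being a complete intersection, it is reduced.

It follows that the components come from the products of $d$ lines that meet $Y^\circ$, and that they depend only on how often each line occurs. The condition $\theta\ne0$ says that the evaluations at the $P_k$ form a basis of the dual of ${\rm span}(\bar h_m)$. Evaluation at $0$ is nonzero, so it can be exchanged for one member of any such basis. Hence every component passes through a base point.

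By the exchange property for bases containing evaluation at $0$, any two base points are joined, up to order, by steps that change a single $s_k$. If such a step moves $s_k\in C_i$ to $s'_k\in C_j$, then $N_{s,j}=N_{s',i}$.
\end{proof}

\subsection{Quantum separated variables}
For a filtered algebra or module $P$, let $P_\hbar$ be its Rees algebra or module, so that $P_\hbar/\hbar P_\hbar=\gr P$. We regard an element of $P$ as a homogeneous element of $P_\hbar$. We omit the powers of $\hbar$ that make a formula homogeneous.

Symmetrization identifies $U_\hbar$ with $S(\g)[\hbar]$, with a product given by bidifferential operators \cite{Gu}. These operators extend uniquely along the \'etale map $Y^\circ\to\g$. We obtain an algebra
$$\hU=\C[Y^\circ][[\hbar]]\supset U_\hbar ,$$
in which $Z_\hbar$ is central. The grading of $U_\hbar$ extends to an action of $\C^*$ on $\hU$.

The $(B_\hbar,\hU)$-bimodule $\cT_\hbar\otimes_{U_\hbar}\hU$ reduces modulo $\hbar$ to $\C[Y^\circ]^d$, with one summand for each point $P_k$. The $d$ projections lift to idempotents $\epsilon$ in the algebra by which $B_\hbar$ and $\hU$ act modulo $\hbar^r$. Commutators in that algebra are divisible by $\hbar$, so $\ad\epsilon$ is nilpotent. Since $(\ad\epsilon)^3=\ad\epsilon$, the idempotents are central, and hence unique.

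Thus the bimodule is a direct sum of $d$ bimodules $\tau_k\hU$, each free of rank one over $\hU$, with $1=\sum\tau_k$. The rule $b\tau_k=\tau_k\rho_k(b)$ defines homogeneous $Z_\hbar$-algebra homomorphisms $\rho_k:B_\hbar\to\hU$. Modulo $\hbar$, the map $\rho_k$ is evaluation at $s_k$. Every relation $\sum b_\alpha\cdot1\cdot u_\alpha=0$ in $\cT_\hbar$ gives $\sum\rho_k(b_\alpha)u_\alpha=0$. In particular,
\begin{equation}\label{rho}
\rho_k(b)=\sum_m\rho_k(h_m)u_m(b),\qquad \rho_k(x+f)=-\sum_m\rho_k(h_m)Q_m .
\end{equation}
The matrix $\Theta=(\rho_k(h_m))$ is invertible over $\hU$, since it is invertible modulo $\hbar$.

\begin{lemma}\label{comm}
The images of $\rho_k$ and $\rho_l$ commute for $k\ne l$.
\end{lemma}

\begin{proof}
Otherwise let $r$ be maximal such that $[\rho_k(B_\hbar),\rho_l(B_\hbar)]\subset\hbar^r\hU$. Dividing by $\hbar^r$ and reducing modulo $\hbar$ gives a nonzero biderivation over $\gr Z$. At each point of $Y^\circ$ it is a bilinear form $\beta$ on $T^*_{s_k}\cS_{\bar p}\times T^*_{s_l}\cS_{\bar p}$.

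For $c\in\C^n$ put $\kappa_{ij}=\mu_i\delta_{ij}+c_i$. Then $\kappa=\mu$ on $W$, and \eqref{syz} gives $z^{-1}L^\kappa=\ell-\sum c_i\Delta_i$. Write this element as $\sum b_\alpha\otimes u_\alpha$ with $b_\alpha\in B$. By Theorem \ref{tal} we can take the $u_\alpha$ to commute with each other. Since $\sum\rho_k(b_\alpha)u_\alpha=\sum\rho_l(b_\alpha)u_\alpha=0$, we obtain
$$\sum_{\alpha,\alpha'}[\rho_k(b_\alpha),\rho_l(b_{\alpha'})]\,u_\alpha u_{\alpha'}=0 .$$
Consider a point with $z_kz_l\ne0$, so that $z,y$ are local coordinates at $s_k$ and $s_l$. We get $\beta(d\varphi(P_k),d\varphi(P_l))=0$ for $\varphi=F_X/z-\sum c_i\bar\Delta_i$. By homogeneity and continuity this holds for all $\varphi$ in the span of $F_X/z$ and the $\bar\Delta_i$. It remains to show that, at a general point of $Y^\circ$, the pairs $(d\varphi(P_k),d\varphi(P_l))$ fill a four-dimensional space. Then $\beta=0$, which is a contradiction. The condition is open, so one point is enough.

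Take a point with $z_k,z_l$ distinct and nonzero, and let $\omega=0$ be the line through $P_k$ and $P_l$. There is a polynomial $G$ of degree at most $n-2$ that vanishes at all points of $D_X$ except $P_k$. The product $\omega G$ lies in the span of the $\bar\Delta_i$. It gives a nonzero multiple of the pair $(d\omega,0)$, and we get $(0,d\omega)$ in the same way.

The $\bar\Delta_i$ generate the ideal of the reduced scheme $D_X$. So some combination $\Delta$ of them has nonzero derivative along the line at both points. As $z_k\ne z_l$, the pairs of derivatives of $\Delta$ and $\Delta/z$ along the line are independent. By Lemma \ref{class} we may replace $F_X$ by $F_X+a\Delta$ without moving the points. For a suitable $a$, the functions $\Delta$ and $F_X/z$ give the two remaining dimensions.
\end{proof}

So the $\rho_k$ combine to a homomorphism $\rho:(B^{\otimes d})_\hbar\to\hU$. Modulo $\hbar$ it is the localization $\C[Y]\to\C[Y^\circ]$. Modulo $\hbar^r$ the powers of a lift of $\theta$ form an Ore set, because commutators are divisible by $\hbar$. Both sides are flat over $\C[\hbar]/(\hbar^r)$, so $\hU/\hbar^r\hU$ is the corresponding Ore localization. This gives the following principle.

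\medskip
\noindent$(*)$ \emph{Let $G$ be an $\hbar$-adically complete, $\hbar$-torsion free $(B^{\otimes d})_\hbar$-module such that $\theta$ is invertible on $G/\hbar G$. Then the action extends uniquely to $\hU$, functorially in $G$.}
\medskip

Let $\Sym^dB$ be the algebra of $\mathfrak S_d$-invariants in $B^{\otimes d}$.

\begin{lemma}\label{sigma}
We have $\rho((\Sym^dB)_\hbar)\subset U_\hbar$. Hence $\rho$ induces a filtered $Z$-algebra homomorphism $\sigma:\Sym^dB\to U$.
\end{lemma}

\begin{proof}
The algebra of invariants is generated by the sums $\sum_kb^{(k)}$, where $b^{(k)}$ is $b$ placed in the $k$-th factor. So it suffices to treat $a=\sum_k\rho_k(b)$ with $b$ homogeneous. By Lemma \ref{comm}, $[a,\rho_k(b')]=\rho_k([b,b'])$. Applying $\ad a$ to the first formula in \eqref{rho} gives
$$\sum_m\rho_k(h_m)[a,u_m(b')]=\rho_k([b,b'])-\sum_m\rho_k([b,h_m])u_m(b').$$
By \eqref{rho} again, the right side equals $\sum_m\rho_k(h_m)u'_m$ with $u'_m\in\hbar U_\hbar$ independent of $k$. As $\Theta$ is invertible, $[a,u_m(b')]=u'_m$.

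By Lemma \ref{T}(c), $\hbar^{-1}\ad a$ is therefore a derivation of $U_\hbar$, and it kills $Z_\hbar$. Its restriction to $\sl_n$ is a cocycle with values in the locally finite adjoint module $U_\hbar$. By Whitehead's lemma there is $a'\in U_\hbar$, of the same degree as $a$, such that $a-a'$ commutes with $U_\hbar$.

The leading coefficient of $a-a'$ is a function on $Y^\circ$ killed by the vector fields of the adjoint action. The map $Y^\circ\to{\rm Spec}\gr Z$ is flat and surjective with irreducible fibers, and its general fiber is \'etale over a conjugacy class. So this function belongs to $\gr Z$. We subtract a lift of it to $Z_\hbar$, divide by $\hbar$, and repeat. The degree drops each time and $\gr Z$ has no elements of negative degree. Hence $a-a'\in Z_\hbar$.
\end{proof}

\section{From differential equations to $\gl_n$-modules}
Fix $\chi$, and write $M=M(\chi)$ and $\cE=\cE_\chi$. Both carry the quotient filtrations.

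For each $j$ let $(B_\nu)_\hbar$ act on $\C[z^{\pm1}][[\hbar]]$ by the homogenized form of the operators $\psi_j^{-1}b\,\psi_j$. Thus $z$ acts by multiplication, $y$ acts as $\hbar z\frac d{dz}+\mu_jz+\hbar\lambda_j+\cdots$, and $x$ acts as $z^{-1}p(y)$. We call this the \emph{$j$-th action}. It is given by differential operators, so it extends to $\C((z))[[\hbar]]$ and to $\C[[z-a]][[\hbar]]$ for $a\ne0$. The map $\pi_j$ becomes a homogeneous module map $\cE_\hbar\to\C[z^{\pm1}][[\hbar]]$ with $1\mapsto1$.

Let $s$ be a base point, and put $t_k=z_k-z(s_k)$ for $k\ge2$. For a quotient $\cF$ of $\cE$, let $\widehat\cF$ be the product of the homogeneous components of $\cF_\hbar$. Set
$$G_s(\cF)=\widehat\cF[[t_2,\dots,t_d]],\qquad G_{s,j}=\C((z))[[\hbar,t_2,\dots,t_d]] .$$
The first factor of $(B^{\otimes d})_\hbar$ acts on $\widehat\cF$, respectively by the $j$-th action. For $k\ge2$ the $k$-th factor acts in the variable $t_k$ by the $j_k$-th action. Since $\theta(s)\ne0$, these are $\hU$-modules by $(*)$. The quotient map and $\pi_j$ induce $\hU$-linear maps
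\begin{equation}\label{maps}
G_s(\cE)\to G_s(\cF),\qquad G_s(\cE)\to G_{s,j}.
\end{equation}
The second map is injective if $\pi_j$ is. Indeed, the component of degree $m$ of $\widehat\cE$ involves only the monomials $z^{m-i}\hbar^i$, $i\ge0$.

\begin{lemma}\label{gamma}
We have $\gr M=\C[N]$. For each base point $s$ there is a $U_\hbar$-linear map $\gamma_s:M_\hbar\to G_s(\cE)$ with $\gamma_s(v)=1$. Modulo $\hbar$ it is Taylor expansion at $s\in C^d$. The kernels of the $\gamma_s$ have zero intersection.
\end{lemma}

\begin{proof}
The center acts on $G_s(\cE)$ through $\chi$. Let $\chi'$ be any character of $A_\mu$ that agrees with $\chi$ on $Z$. By \eqref{rho}, on $G_s(\cE)$ we have
\begin{equation}\label{sep}
\rho_k(\ell_{\chi'})=-\sum_m\rho_k(h_m)\big(Q_m-\chi'(Q_m)\big).
\end{equation}
Since $\Theta$ is invertible, a vector is killed by all $\rho_k(\ell_{\chi'})$ if and only if it is killed by all $Q_m-\chi'(Q_m)$. For $\chi'=\chi$ this applies to the vector $1$. As $G_s(\cE)$ has no $\hbar$-torsion, we obtain $\gamma_s$.

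The module $\gr M$ is a quotient of $\C[N]$. The composite of $\C[N]\to\gr M$ with the reduction of $\gamma_s$ is Taylor expansion at $s$. These expansions are jointly injective by Lemma \ref{N}. Both remaining assertions follow.
\end{proof}

\begin{theorem}\label{main}
Let $\chi$ be any character of $A_\mu$. The $\gl_n$-module $M(\chi)$ is irreducible if and only if $L_\chi$ is irreducible and has cyclic monodromy.
\end{theorem}

\begin{proof}
By Lemma \ref{klein} we must show that $M$ is irreducible if and only if $\cE$ is.

First let $\cE'$ be a nonzero proper submodule of $\cE$, and take $0\ne e=b\cdot1\in\cE'$ with $b\in B$. Fix a base point $s$. Let $K_0$ be the set of $k\ge2$ with $\pi_{j_k}(e)\ne0$, and put
$$a=\sum_{|K|=|K_0|+1}\ \prod_{k\in K}b^{(k)}\in\Sym^dB,\qquad w=\sigma(a)v ,$$
where $K$ runs over subsets of $\{1,\dots,d\}$. When $a$ acts on $1\in G_s(\cE)$, only the term $K=\{1\}\cup K_0$ survives. So
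$$\gamma_s(w)=e\prod_{k\in K_0}\pi_{j_k}(e)(z_k)\ne0 .$$
The image of this vector in $G_s(\cE/\cE')$ is zero, while the image of $\hbar^r\gamma_s(v)$ is nonzero for every $r$. Hence $w\ne0$ and $v\notin Uw$, and $M$ is reducible.

Now assume that $\cE$ is irreducible. Then all $\pi_j$ are injective. Let $M'$ be a proper submodule of $M$. The module $\gr M'$ is an ideal of the reduced ring $\C[N]$. So $V(M')$ is the union of the components on which this ideal is nonzero.

\medskip
\noindent{\bf Claim.} If $V(M')$ does not contain $N_{s,j}$, then it contains no component passing through $s$.
\medskip

Let $w\in M'$. Since $V(Uw)\subset V(M')$, there is $u\in U$ such that $uw=0$ and $\bar u$ does not vanish identically on $N_{s,j}$. Modulo $\hbar$, the element $u$ acts on $G_{s,j}$ as multiplication by a nonzero element of the domain $\C((z))[[t_2,\dots,t_d]]$. So $u$ is injective on $G_{s,j}$. By \eqref{maps} it is also injective on $G_s(\cE)$, and therefore $\gamma_s(w)=0$. By Lemma \ref{gamma}, $\bar w$ vanishes on all components through $s$. This proves the claim.

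By the Claim and Lemma \ref{N}, either $M'=0$ or $V(M')=N$. Suppose that $V(M')=N$. Then $M/M'$ has Gelfand-Kirillov dimension less than $d$.

The endomorphisms of $\cE$ are scalars, because $\cE$ has countable dimension. So $\cE^{\otimes d}$ is an irreducible $B^{\otimes d}$-module. By averaging over $\mathfrak S_d$, its invariant part $\Sym^d\cE$ is irreducible over $\Sym^dB$. The formula $a\cdot1^{\otimes d}\mapsto\sigma(a)v$ defines a $\Sym^dB$-linear map $\Sym^d\cE\to M$. Indeed, if $a\cdot1^{\otimes d}=0$, then $\gamma_s(\sigma(a)v)=0$ for all $s$.

The composite $\Sym^d\cE\to M/M'$ is nonzero because $v\notin M'$, so it is injective. It respects the filtrations, and the $m$-th filtered piece of $\Sym^d\cE$ has dimension of order $m^d$. Thus $M/M'$ has Gelfand-Kirillov dimension at least $d$. This contradiction shows that $M'=0$.
\end{proof}

\begin{theorem}\label{iso}
Let $\chi,\chi'$ be characters of $A_\mu$ such that $M(\chi)$ and $M(\chi')$ are irreducible. These modules are isomorphic if and only if $\chi|_Z=\chi'|_Z$ and the operators $L_\chi$, $L_{\chi'}$ are gauge equivalent.
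\end{theorem}

\begin{proof}
We may assume that $\chi|_Z=\chi'|_Z$. The modules $\cE_\chi$ and $\cE_{\chi'}$ are irreducible. By Lemma \ref{klein}, gauge equivalence then means that $\ell_{\chi'}$ kills a nonzero vector of $\cE_\chi$. Likewise, $M(\chi')\simeq M(\chi)$ means that $M(\chi)$ has an eigenvector with eigenvalue $\chi'$.

Let $w$ be such an eigenvector, and choose $s$ with $\gamma_s(w)\ne0$. By \eqref{sep}, $\rho_1(\ell_{\chi'})$ kills $\gamma_s(w)$. So $\ell_{\chi'}$ kills each homogeneous component of each coefficient of this power series in $t_2,\dots,t_d$. One of these components is a nonzero vector of $\cE_\chi$.

Conversely, suppose that $\ell_{\chi'}$ kills $e=b\cdot1\ne0$, and put $w=\sigma(b^{\otimes d})v$. For every $s$ the vector $\gamma_s(w)=e\prod_{k\ge2}\pi_{j_k}(e)(z_k)$ is nonzero and is killed by all $\rho_k(\ell_{\chi'})$. By \eqref{sep} and Lemma \ref{gamma}, $w$ is an eigenvector with eigenvalue $\chi'$.
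\end{proof}

We call a pair $(\nu,\lambda)$ with $\sum\nu_i=\sum\lambda_i+d$ \emph{generic} if
$$\nu_i-\nu_j\notin\Z\setminus\{0\}\qquad\text{and}\qquad\sum_{i\in I}\nu_i-\sum_{j\in J}\lambda_j\notin\Z$$
for all $i,j$ and all subsets $I,J$ with $0<|I|=|J|<n$. The characters of $A_\mu$ with given $(\nu,\lambda)$ form an affine space of dimension $(n-1)(n-2)/2$.

\begin{corollary}\label{gen}
Let $(\nu,\lambda)$ be generic. Then $M(\chi)$ is irreducible for every $\chi$ in this affine space, and these modules are pairwise non-isomorphic. They exhaust the irreducible modules with central character $\nu$ that contain an eigenvector of $A_\mu$ of weight $\lambda$.
\end{corollary}

\begin{proof}
Each coset of $\Z$ contains at most one distinct root of $\chi(p)$. So all the modules $\cE^\gamma$ in the proof of Lemma \ref{klein} are cyclic, and the monodromy is cyclic.

A submodule of $\cV_\chi$ of rank $k$ is a connection on $\C^*$, and its determinant is a connection of rank one. Modulo $\Z$, the determinant has exponent $\sum_I\nu_i$ at $0$ and formal exponent $\sum_J\lambda_j$ at $\infty$, for some $I,J$ with $k$ elements. Both numbers are given by the residue of the same Laurent polynomial. So $k=0$ or $k=n$, and Theorem \ref{main} applies.

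Suppose that $M(\chi)\simeq M(\chi')$ with $\chi,\chi'$ in the affine space. Then $\ell_{\chi'}$ kills some $e=b\cdot1\ne0$ in $\cE_\chi$. Each $b\psi_j$ is a formal solution of $L_{\chi'}$, and the exponents $\lambda_j$ of the two operators agree. So each $\pi_j(e)$ has degree $0$. Hence $e$ is a scalar, $\ell_{\chi'}\in B_\nu\ell_\chi$, and $\chi=\chi'$. The last assertion follows from the definition of $M(\chi)$.
\end{proof}

\begin{remark}
For $n=3$ the algebra $A_\mu$ is generated by $Z$, the $E_{ii}$ and the element
$$\frac{E_{12}E_{21}}{\mu_1-\mu_2}+\frac{E_{13}E_{31}}{\mu_1-\mu_3}.$$
Suppose that $\nu_i-\nu_j\notin\Z\setminus\{0\}$ and $\nu_i-\lambda_j\notin\Z$ for all $i,j$. Then $M(\chi)$ is irreducible whatever the eigenvalue of this element. For each $\mu$ we get a 5-parameter family of $\sl_3$-modules. In general, the number of parameters is the dimension of a Borel subalgebra of $\sl_n$.
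\end{remark}

\section{Oper modules versus Gelfand-Tsetlin modules}
An ordering of the indices $1,\dots,n$ gives a chain $\gl_1\subset\gl_2\subset\dots\subset\gl_n$. The centers of the enveloping algebras of its members generate a \emph{Gelfand-Tsetlin subalgebra} of $U$. A finitely generated module is a \emph{Gelfand-Tsetlin module} if one of these subalgebras acts locally finitely on it \cite{DFO}. If the ordering begins with $i,j$, then the subalgebra contains $E_{ij}E_{ji}$.

\begin{proposition}\label{GT}
Let $n\ge3$ and let $M(\chi)$ be irreducible.
\begin{enumerate}[\rm(a)]
\item $M(\chi)$ is not a Gelfand-Tsetlin module.
\item All root vectors act injectively. The support of $M(\chi)$ is a full coset of the root lattice, and all its weight spaces are infinite dimensional.
\item $M(\chi)$ has Gelfand-Kirillov dimension $d$. Its isomorphism class determines $\mu$ up to the substitutions $\mu\mapsto a\mu+b$ with $a\ne0$.
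\end{enumerate}
\end{proposition}

\begin{proof}
Fix distinct indices $i,j,k$. Consider matrices $X$ with zero diagonal that are supported on these three rows and columns, and put $a_{ij}=X_{ij}X_{ji}$. Expanding $F_X$ shows that $X\in N$ if and only if
$$(a_{ij},a_{jk},a_{ki})\in\C\,(\mu_i-\mu_j,\ \mu_j-\mu_k,\ \mu_k-\mu_i)$$
and $X_{ij}X_{jk}X_{ki}+X_{ik}X_{kj}X_{ji}=0$. These equations have a solution with $a_{ij}a_{jk}a_{ki}\ne0$. So the symbol of $E_{ij}E_{ji}$ is not nilpotent in $\C[N]=\gr M(\chi)$. Hence the vectors $(E_{ij}E_{ji})^mv$, $m\ge0$, are linearly independent. This proves (a), and it shows that the weight space of weight $\lambda$ is infinite dimensional.

The vectors killed by a power of $E_{ij}$ form a submodule. It does not contain $v$, because $\bar E_{ij}$ is not nilpotent in $\C[N]$. So it is zero, and (b) follows.

Finally, $V(M(\chi))=N$ has dimension $d$. By the equations above, $N$ determines all the ratios $(\mu_i-\mu_j)/(\mu_j-\mu_k)$.
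\end{proof}

Oper modules correspond only to those differential modules of the given formal type that have a scalar equation with no singular points in $\C^*$. We expect that the correspondence of Theorems \ref{main} and \ref{iso} extends to all irreducible systems $\frac d{dz}-\mu-K/z$, $K\in\gl_n$, with cyclic monodromy at $0$.

\end{document}
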